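\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{case}{Case}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cdtw}{cdtw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\score}{score}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Continuous dynamic time warping of time series\\ in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous dynamic time warping (CDTW) compares two curves by integrating their
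distance along the best monotone alignment. We study how fast it can be computed
exactly for time series, that is, for polygonal curves on the real line. To our
knowledge, the best previous bound for two time series with at most $n$ vertices
is $O(n^5)$, due to Buchin, Nusser and Wong. We give a deterministic exact
algorithm that takes $O(n^2\log^4 n)$ time on the real RAM. We also show that
time $O(n^{2-\delta})$ is impossible for every $\delta>0$, unless the Orthogonal
Vectors Hypothesis fails. This holds even if all vertices are polynomially
bounded integers.

Keywords: time series, continuous dynamic time warping, integral Fr\'echet
distance, isotonic regression, fine-grained complexity.
\end{abstract}

\section{Introduction}

Two recordings of the same process rarely run at the same pace. A word can be
spoken slowly or quickly, and a heart does not beat at a constant rate. Useful
distance measures for time series therefore align the two signals before
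comparing them. The two standard choices are dynamic time warping (DTW) and the
Fr\'echet distance. DTW aligns the sample points and adds up the distances of
aligned samples, so its value depends on how the signals were sampled. The
Fr\'echet distance aligns the interpolated curves. However, it reports only the
largest distance that occurs, so a single outlier can determine it.

\emph{Continuous dynamic time warping} (CDTW) addresses both problems. Let $P$
and $Q$ be two polygonal curves on the real line, parametrized by arc length. An
alignment is a monotone path $\gamma$ through the rectangle of parameter pairs
$(s,t)$, from its lower left to its upper right corner. The CDTW distance is
\[
\cdtw(P,Q)=\min_{\gamma}\int_\gamma |P(s)-Q(t)|\,(ds+dt).
\]

So far, this robustness has been expensive. For curves with $n$ vertices, both
DTW and the Fr\'echet distance can be computed in roughly quadratic time. For
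CDTW, no exact algorithm was known until Buchin, Nusser and Wong~\cite{bnw22}
gave one with running time $O(n^5)$. This leaves the question whether CDTW is
inherently harder than the two measures that it combines. We show that for time
series it is not, up to logarithmic factors.

\paragraph{Our results}
We compute the CDTW distance of two time series with at most $n$ vertices
exactly, using $O(n^2\log^4 n)$ arithmetic operations (Theorem~\ref{thm:main}).
The algorithm is deterministic and needs no assumption on the input. We also
prove that the exponent $2$ cannot be lowered unless the Orthogonal Vectors
Hypothesis fails (Theorem~\ref{thm:hard}). We are not aware of an earlier
improvement of the $O(n^5)$ bound, or of an earlier conditional lower bound for
this problem.

\paragraph{Challenge and ideas}
The edges of $P$ and $Q$ divide the parameter rectangle into a grid of $O(n^2)$
cells. Two things stand in the way of spending little time per cell.
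\begin{compactenum}[(A)]
\item An optimal path need not cross the grid lines at positions that can be
read off a single cell. One curve may wait in the middle of an edge while the
other traverses many edges, and the best waiting position depends on all of
them. The algorithm of~\cite{bnw22} therefore propagates piecewise quadratic
functions, and its running time comes from their bound of $O(n^5)$ on the number
of pieces.
\item A waiting period is determined by the edge on which one curve waits and by
the first and last edge traversed by the other. Even a list of the possible
waiting periods can thus have cubic length.
\end{compactenum}
For (A), we subdivide each curve at the points where it returns to the value of
one of its extrema. This adds $O(n)$ grid lines. In the refined grid we mark
$O(n^2)$ points, which we call \emph{portals}. Three exchange arguments show that
some optimal path stays within a single row or a single column between any two
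consecutive portals (Theorem~\ref{thm:portals}).

For (B), we note that within a column the problem is an isotonic regression
(Lemma~\ref{lem:column}). Its loss functions depend on the column only through
the direction of $P$, so all columns with the same direction can share one table
of near-quadratic size. The table lets us look ahead and find the step at which
a candidate becomes useless. As a result we never update all pieces of a cost
function, and a whole column takes near-linear time (Theorem~\ref{thm:sweep}).

\paragraph{Related Work}
DTW originates in speech recognition~\cite{sc78}. Alt and Godau~\cite{ag95} gave
a near-quadratic algorithm for the Fr\'echet distance. Under the Strong
Exponential Time Hypothesis, there is no strongly subquadratic algorithm for
DTW~\cite{abw15,bk15} or for the Fr\'echet distance~\cite{b14,bos19}, even on
the real line. These bounds do not transfer to CDTW in an obvious way, since
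CDTW weights the parts of a curve by their length.

Integral versions of the Fr\'echet distance appear in the thesis of
M.~Buchin~\cite{b07}. Maheshwari, Sack and Scheffer~\cite{mss18} determined the
optimal paths inside a single cell and gave a $(1+\eps)$-approximation whose
running time depends on the ratio of the edge lengths. Brankovic et
al.~\cite{bbknpw20} used CDTW for clustering trajectories. Buchin, Buchin,
Swiadek and Wong~\cite{bbsw25} showed that for curves in the Euclidean plane,
CDTW cannot be computed exactly by algebraic operations. Erg\"ur and
Khowala~\cite{ek26} approximate it for piecewise algebraic curves. The closest
work to ours is~\cite{bnw22}, whose definition we use.

Our data structure combines several known tools. These are dynamic programming
on derivatives for isotonic regression (see Rote~\cite{r19}), persistent search
trees~\cite{st86}, the logarithmic method of Bentley and Saxe~\cite{bs80}, and
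the scheduling of events as in kinetic data structures~\cite{bgh99}. Our
reduction uses normalized vector gadgets and a duplicated list of vectors, as do
the lower bounds for discrete alignment problems~\cite{abw15,bi15,bk15}.

\section{Preliminaries}

A \emph{time series} is a finite sequence of real numbers, its \emph{vertices}.
We interpolate linearly and parametrize by arc length. This gives a piecewise
linear function $P:[0,L_P]\to\R$ with slopes $\pm1$. We say that $P$
\emph{rises} where its slope is $1$ and \emph{falls} where it is $-1$. Repeated
vertices, and inner vertices that are not local extrema, do not affect this
function, so we delete them. We write $x_+=\max(x,0)$.

Let $P$ and $Q$ be time series. A \emph{path} is a continuous curve $\gamma$ in
$[0,L_P]\times[0,L_Q]$ along which both coordinates are non-decreasing. We think
of the first coordinate $s$ as horizontal and of the second coordinate $t$ as
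vertical, and we set
\[
\cost(\gamma)=\int_\gamma|P(s)-Q(t)|\,(ds+dt).
\]
For points $z\le z'$ (in both coordinates), let $d(z,z')$ be the minimum cost of
a path from $z$ to $z'$. The minimum exists by the Arzel\`a--Ascoli theorem,
because paths parametrized by $s+t$ are $1$-Lipschitz and the cost is continuous
under uniform convergence. Costs do not change if we swap the two curves, negate
both, or reverse both. We use these symmetries throughout.

Suppose that $P$ rises on $[s,s']$, and let $\gamma$ be a path from $z=(s,t)$ to
$z'=(s',t')$. For all but countably many $\tau\in[t,t']$, the path has a unique
point $(\sigma,\tau)$ at height $\tau$. We call $Y(\tau)=P(\sigma)$ the
\emph{profile} of $\gamma$. It is a non-decreasing function with values in
$[P(s),P(s')]$. Up to null sets, every such function is the profile of exactly
one path from $z$ to $z'$. Define
\[
H(s,t)=\tfrac12\,(P(s)-Q(t))\,|P(s)-Q(t)|.
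\]

\begin{lemma}\label{lem:strip}
In this situation,
\[
\cost(\gamma)=H(z')-H(z)+\int_t^{t'}|Y(\tau)-Q(\tau)|\,(1+Q'(\tau))\,d\tau .
\]
\end{lemma}
\begin{proof}
Along $\gamma$ we have $dH=|P-Q|\,(ds-Q'\,dt)$. Hence
$|P-Q|\,(ds+dt)=dH+|P-Q|\,(1+Q')\,dt$.
\end{proof}

The lemma gives the known description of optimal paths inside a
cell~\cite{bnw22,mss18}.

\begin{observation}\label{obs:cell}
Let $z=(s,t)\le z'=(s',t')$, with $P$ monotone on $[s,s']$ and $Q$ monotone on
$[t,t']$.
\begin{compactenum}[(i)]
\item If the curves have opposite directions, all paths from $z$ to $z'$ have
the same cost.
\item If both curves rise, the optimal path is unique, and $Y(\tau)$ is the
point of $[P(s),P(s')]$ closest to $Q(\tau)$. This path consists of an
axis-parallel segment, a diagonal segment on which $P=Q$, and another
axis-parallel segment. Any of the three may be empty. The case that both curves
fall is symmetric.
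\end{compactenum}
In particular, $d(z,z')$ can be computed in constant time.
\end{observation}

\subsection{Problem statement}

Given time series $P$ and $Q$ with at most $n$ vertices each, we want to compute
\[
\cdtw(P,Q)=d\big((0,0),(L_P,L_Q)\big).
\]
We assume $L_P,L_Q>0$, since otherwise there is only one path. Our upper bounds
count operations on a real RAM with comparisons, the four arithmetic operations
and square roots. We do not analyze bit complexity.

In the \emph{Orthogonal Vectors} problem we are given
$u_1,\dots,u_N,v_1,\dots,v_N\in\{0,1\}^D$, and we ask whether
$\langle u_i,v_j\rangle=0$ for some $i$ and $j$. The \emph{Orthogonal Vectors
Hypothesis} states that for no $\delta>0$ this can be decided in time
$N^{2-\delta}D^{O(1)}$. It follows from the Strong Exponential Time
Hypothesis~\cite{w05}. Our reduction uses only integers with $O(\log(ND))$ bits,
so it applies to the word RAM and to any stronger model for which the hypothesis
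is assumed.

\section{On the shape of optimal paths}

We first refine the usual grid. Let $S\subseteq[0,L_P]$ contain the parameters
of all vertices of $P$. For the parameter $v$ of each inner vertex, add to $S$
the last parameter before $v$ and the first parameter after $v$ at which $P$
takes the value $P(v)$, whenever these exist. Define $T\subseteq[0,L_Q]$ in the
same way for $Q$. Both sets have at most $3n$ elements, and they can be computed
naively in $O(n^2)$ time.

The \emph{grid lines} are the vertical lines at $S$ and the horizontal lines at
$T$. They divide the parameter rectangle into \emph{columns}, \emph{rows} and
\emph{cells}, all of which we take to be closed. A cell is \emph{parallel} if
$P$ and $Q$ have the same direction on it, and \emph{opposite} otherwise. The
\emph{valley} of a parallel cell is the set of its points with $P(s)=Q(t)$. It
is a possibly empty segment of slope one.

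\begin{definition}[portal]
A portal is a corner of a cell, or a point $(s,t)$ on a grid line with
$P(s)=Q(t)$.
\end{definition}

Each side of a cell has at most one point with $P(s)=Q(t)$. So a cell contains
at most eight portals, and there are $O(n^2)$ portals in total.

\begin{theorem}\label{thm:portals}
There is an optimal path from $(0,0)$ to $(L_P,L_Q)$ on which any two
consecutive portals lie in a common column or in a common row.
\end{theorem}

Call a path \emph{tidy} if it consists of finitely many segments, each of which
is horizontal, vertical, or part of a valley. An optimal tidy path exists: cut
any optimal path into subpaths within single cells and apply
Observation~\ref{obs:cell} to each of them. We always take the horizontal and
vertical segments of a tidy path to be maximal. Such a segment is \emph{free} if
it is not contained in a grid line.

For the rest of this section, let $\gamma$ be an optimal tidy path from $(0,0)$
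to $(L_P,L_Q)$ with the fewest free segments. We will show that $\gamma$
satisfies the theorem. The following lemma says that a curve waits at a position
off the grid only if the other curve oscillates around the value at that
position.

\begin{lemma}\label{lem:balance}
Let $\{s\}\times[t_1,t_2]$ be a free vertical segment of $\gamma$. Then there
are $\tau,\tau'\in(t_1,t_2)$ with $Q'(\tau)=Q'(\tau')=P'(s)$ and
$Q(\tau)>P(s)>Q(\tau')$. The same holds for free horizontal segments, with the
roles of $P$ and $Q$ exchanged.
\end{lemma}
\begin{proof}
Assume that $P$ rises at $s$, and let $y=P(s)$. Since $s\notin S$, the segment
has a predecessor and a successor on $\gamma$. Each of them is horizontal or
part of a valley.

We first show that $Q$ rises somewhere in $(t_1,t_2)$. Suppose that it falls
throughout. Then $Q(t_1)>y$ or $Q(t_2)<y$. Reversing and negating both curves
exchanges these two cases, so assume $Q(t_1)>y$. The predecessor is then a
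horizontal segment $[s_0,s]\times\{t_1\}$. Let $s'$ be the larger of $s_0$ and
the last element of $S$ before $s$. Replace the subpath
\[
(s',t_1)\to(s,t_1)\to(s,t_2)\qquad\text{by}\qquad(s',t_1)\to(s',t_2)\to(s,t_2).
\]
By Observation~\ref{obs:cell}(i) the cost stays the same. The free segment at
$s$ disappears, and we claim that no free segment is created.

If the new vertical piece is not on a grid line, then $s'=s_0>0$. Since
$P(s')<y<Q(t_1)$, the segment of $\gamma$ that ends in $(s',t_1)$ is not part of
a valley. So it is vertical, and the new piece extends it. The new horizontal
piece extends the successor if the successor is horizontal. Otherwise the
successor is part of a valley, so $Q$ rises right after $t_2$. Then $t_2\in T$,
and the new horizontal piece is on a grid line. We obtain an optimal tidy path
with fewer free segments, a contradiction.

Now let $\eps>0$ be small, and consider the subpath of $\gamma$ between the
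vertical lines at $s-\eps$ and $s+\eps$. Its profile equals $y$ on $(t_1,t_2)$,
and the rest of its domain has length at most $2\eps$. Replace the profile by
the constant $y+\eps$, or by the constant $y-\eps$. The set where $|Q-y|<\eps$
has measure $O(\eps)$. So by Lemma~\ref{lem:strip} the cost changes by
\[
\pm\,\eps\int_{t_1}^{t_2}\sgn(y-Q(\tau))\,(1+Q'(\tau))\,d\tau+O(\eps^2).
\]
As $\gamma$ is optimal, the integral vanishes. This says that within $[t_1,t_2]$
the rising parts of $Q$ have the same length above $y$ as below $y$. Their total
length is positive, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:portals}]
Consider the part of $\gamma$ strictly between two consecutive portals. If it
meets no horizontal grid line, the two portals lie in a common row. If it meets
no vertical grid line, they lie in a common column. Suppose that it meets lines
of both kinds. We will find a path that is cheaper than $\gamma$.

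No point of this part lies on lines of both kinds, since such a point is a
portal. Hence it contains a point $z$ on a vertical line and a point $z'$ on a
horizontal line such that $\gamma$ meets no grid line between them. By swapping
the curves we may assume that $z$ comes first. Between $z$ and $z'$ the path runs
through the interior of a cell, from its left side to its top side. Neither $z$
nor $z'$ is a portal, so $\gamma$ leaves $z$ horizontally and reaches $z'$
vertically.

If the cell is opposite, then $\gamma$ turns only once between $z$ and $z'$.
Otherwise a free vertical segment would lie inside the cell, which
Lemma~\ref{lem:balance} forbids. If the cell is parallel, then
Observation~\ref{obs:cell}(ii) applies. In both cases, $\gamma$ contains free
segments
\[
[s_0,s_1]\times\{t_1\}\qquad\text{and}\qquad\{s_2\}\times[t_2,t_3],
\]
where $(s_1,t_1)$ and $(s_2,t_2)$ lie in the interior of the cell and either
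coincide or are joined along the valley. Let $x=Q(t_1)$ and $y=P(s_2)$ be the
two values at which the curves wait. By Lemma~\ref{lem:balance}, $P$ takes
values on both sides of $x$ in $(s_0,s_1)$, and $Q$ takes values on both sides
of $y$ in $(t_2,t_3)$. There are three cases.

\begin{case}
The two points coincide and $x\ne y$.
\end{case}
By negating, assume $x<y$, and let $\mu=(x+y)/2$. Note that $P(s_1)=y$ and
$Q(t_1)=x$. Let $s'\in(s_0,s_1)$ be the last parameter with $P(s')=\mu$, and let
$t'\in(t_1,t_3)$ be the first with $Q(t')=\mu$. Then $P\ge\mu$ on $[s',s_1]$ and
$Q\le\mu$ on $[t_1,t']$. From $(s',t_1)$ to $(s_1,t')$, the path $\gamma$ costs
\[
\int_{s'}^{s_1}(P-x)+\int_{t_1}^{t'}(y-Q).
\]
The path $(s',t_1)\to(s',t')\to(s_1,t')$ costs
$\int_{t_1}^{t'}(\mu-Q)+\int_{s'}^{s_1}(P-\mu)$, which is less.

\begin{case}
The cell is opposite and $x=y$.
\end{case}
The two points coincide. By negating, assume that $P$ falls and $Q$ rises in the
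cell. Then $P>x$ just before $s_1$ and $Q>x$ just after $t_1$. So there are
$s'\in(s_0,s_1)$ and $t'\in(t_1,t_3)$ with $P(s')=Q(t')=x$, with $P>x$ on
$(s',s_1)$, and with $Q>x$ on $(t_1,t')$. From $(s',t_1)$ to $(s_1,t')$, the
path $\gamma$ costs $\int_{s'}^{s_1}(P-x)+\int_{t_1}^{t'}(Q-x)$. For small
$\eps>0$ consider instead
\[
(s',t_1)\to(s'+\eps,t_1+\eps)\to(s_1-\eps,t_1+\eps)\to(s_1-\eps,t'-\eps)\to(s_1,t').
\]
Its first and last segments cost nothing. The other two cost
\[
\int_{s'+\eps}^{s_1-\eps}(P-x-\eps)+\int_{t_1+\eps}^{t'-\eps}(Q-x-\eps),
\]
which is less.

\begin{case}
The cell is parallel and both points lie on its valley.
\end{case}
This is where we use the refinement of the grid. By negating, assume that both
curves rise in the cell. Then $P$ rises from $x$ to $y$ on $[s_1,s_2]$, and $Q$
does the same on $[t_1,t_2]$. Let $\Delta=y-x\ge0$.

By Lemma~\ref{lem:balance}, $P$ rises at some point of $(s_0,s_1)$ where it
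exceeds $x$. Since $P(s_1)=x$, it has a local maximum in $(s_0,s_1)$ of value at
least $x$. Let $v$ be the last one. The edge that starts at $v$ falls below $x$,
and afterwards $P$ stays below $x$ until $s_1$. If $P(v)\le y$, then the first
parameter after $v$ with value $P(v)$ lies in $[s_1,s_2]$. This parameter
belongs to $S$, which is impossible in the interior of a cell. Hence $P(v)>y$.
So $[s_0,s_1]$ contains an edge of $P$ that falls from above $y$ to below $x$.
If $s'$ is the parameter on this edge with $P(s')=x$, then $P<x$ on $(s',s_1)$.

The symmetric argument applies to the first local minimum of $Q$ in $(t_2,t_3)$
of value at most $y$. It shows that $[t_2,t_3]$ contains an edge of $Q$ that
falls from above $y$ to below $x$. If $t'$ is the parameter on this edge with
$Q(t')=y$, then $Q>y$ on $(t_2,t')$.

We match these two falling edges to each other. Let $\eps>0$ be small, and put
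$s^*=s'-\Delta-\eps$ and $t^*=t'+\Delta+\eps$, so that $P(s^*)=y+\eps$ and
$Q(t^*)=x-\eps$. From $(s^*,t_1)$ to $(s_2,t^*)$, the path $\gamma$ costs
\[
(\Delta+\eps)^2+\int_{s'}^{s_1}(x-P)+\int_{t_2}^{t'}(Q-y).
\]
Consider instead the path
\[
(s^*,t_1)\to(s^*,t'-\eps)\to(s'+\eps,t^*)\to(s_2,t^*).
\]
Along its middle segment both curves fall from $y+\eps$ to $x-\eps$, at no cost.
On its first segment $P$ waits at $y+\eps$, and the part with $t\le t_2+\eps$
costs $(\Delta+\eps)^2/2$. On its last segment $Q$ waits at $x-\eps$, and the
part with $s\ge s_1-\eps$ costs the same. So its total cost is
\[
(\Delta+\eps)^2+\int_{s'+\eps}^{s_1-\eps}(x-\eps-P)+\int_{t_2+\eps}^{t'-\eps}(Q-y-\eps),
\]
which is less.

\medskip
Each case contradicts the optimality of $\gamma$, and the theorem follows.
\end{proof}

\section{Computing CDTW}\label{sec:alg}

By Theorem~\ref{thm:portals}, it suffices to find a shortest route through the
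portals in which each move stays in one column or one row. There are up to
$\Theta(n^3)$ such moves, so we need to handle them implicitly. We start with a
formula for their cost.

Let $t_0<\dots<t_M$ be the elements of $T$. For $1\le j\le M$ define
\[
\ell_j^+(y)=\int_{t_{j-1}}^{t_j}(y-Q)_+\,(1+Q'),\qquad
\ell_j^-(y)=\int_{t_{j-1}}^{t_j}(Q-y)_+\,(1+Q').
\]
Both functions are convex. They vanish if $Q$ falls on $[t_{j-1},t_j]$. If $Q$
rises there from $\alpha$ to $\beta$, then
\begin{equation}\label{eq:loss}
\ell_j^+(y)=(y-\alpha)_+^2-(y-\beta)_+^2,\qquad
\ell_j^-(y)=\ell_j^+(y)+\beta^2-\alpha^2-2(\beta-\alpha)y.
\end{equation}
The \emph{losses} of $Q$ are the functions $\ell_j=\ell_j^-+\ell_{j+1}^+$ for
$1\le j<M$. For $i\le j$ and $x\le y$, the \emph{isotonic cost} is
\[
F_{i,j}(x,y)=\min\Big\{\sum_{k=i}^j\ell_k(y_k)\ \Big|\ x\le y_i\le\dots\le y_j\le y\Big\}.
\]

\begin{lemma}\label{lem:column}
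Let $z=(s,t)\le z'=(s',t')$ be portals of a column on which $P$ rises. Suppose
that $t\in[t_{i-1},t_i)$ and $t'\in(t_j,t_{j+1}]$ with $i\le j$. Then
\[
d(z,z')=\dep(z)+F_{i,j}(P(s),P(s'))+\arr(z'),
\]
where
\[
\dep(z)=-H(z)+\int_t^{t_i}(P(s)-Q)_+(1+Q'),\qquad
\arr(z')=H(z')+\int_{t_j}^{t'}(Q-P(s'))_+(1+Q').
\]
\end{lemma}
\begin{proof}
We minimize the integral in Lemma~\ref{lem:strip}. Fix values
$y_i\le\dots\le y_j$ of $P$ at which the path is to meet the heights
$t_i,\dots,t_j$, and put $y_{i-1}=P(s)$ and $y_{j+1}=P(s')$. Between the heights
$t_{k-1}$ and $t_k$, the best profile is the point of $[y_{k-1},y_k]$ closest to
$Q$ if $Q$ rises, and the profile does not matter if $Q$ falls. In both cases
the integrand is
\[
\big((y_{k-1}-Q)_++(Q-y_k)_+\big)(1+Q').
\]
For $i<k\le j$ this integrates to $\ell_k^+(y_{k-1})+\ell_k^-(y_k)$.

For $k=i$ we integrate over $[t,t_i]$ only. The first summand gives the integral
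in $\dep(z)$. We claim that the second gives $\ell_i^-(y_i)$. This is clear if
$t=t_{i-1}$ or if $Q$ falls on $[t_{i-1},t_i]$. Otherwise $Q(t)=P(s)\le y_i$,
because $z$ is a portal, and so $(Q-y_i)_+$ vanishes on the missing interval
$[t_{i-1},t]$. In the same way, $k=j+1$ gives $\ell_{j+1}^+(y_j)$ and the
integral in $\arr(z')$. The terms that depend on $y_i,\dots,y_j$ add up to
$\sum_{k=i}^j\ell_k(y_k)$.
\end{proof}

Note that $\dep$ and $\arr$ each depend on one portal only, and that they can be
evaluated in constant time. We handle the middle term with the following data
structure.

\begin{definition}[sweep]
A sweep goes through the steps $j=1,\dots,M-1$ in order. In step $j$ it first
receives some \emph{sources} $(j,x,w)$ with $x,w\in\R$, and then it answers some
queries. The answer to a query $y\in\R$ in step $j$ is the minimum of
$w+F_{i,j}(x,y)$ over all sources $(i,x,w)$ received so far with $x\le y$. It is
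$\infty$ if there is no such source.
\end{definition}

\begin{theorem}\label{thm:sweep}
The losses of $Q$ can be preprocessed in $O(n^2\log n)$ time, such that
afterwards each sweep with $O(n)$ sources and queries can be carried out online
in $O(n\log^4 n)$ time.
\end{theorem}

We prove this in Section~\ref{sec:sweep}. The algorithm runs one sweep for each
column and one for each row. For a column on which $P$ falls we negate both
curves, and for a row we swap them. So only four sequences of losses occur,
namely those of $Q$, $-Q$, $P$ and $-P$.

The \emph{owner} of a portal is the cell formed by the leftmost column and the
lowest row that contain the portal. Algorithm~\ref{alg:cdtw} computes a value
$V(z)$ for each portal $z$ when it visits the owner of $z$. Initially
$V(0,0)=0$, and all other values are $\infty$.

\begin{algorithm}[h]
\caption{Computing the CDTW distance}\label{alg:cdtw}
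\KwData{time series $P$ and $Q$}
\KwResult{$\cdtw(P,Q)$}
Compute the grid and the portals, and preprocess the four sequences of losses\;
\ForEach{cell $C$, row by row from the bottom, each row from left to right}{
  Let $t_j$ be the height of the bottom side of $C$\;
  \If{$j\ge1$}{
    Start step $j$ of the sweep of the column of $C$\;
    For each portal $z=(s,t)$ of this column with $t\in[t_{j-1},t_j)$, insert
    the source $(j,\,P(s),\,V(z)+\dep(z))$\;
    For each portal $z'=(s',t')$ owned by $C$, query $P(s')$, add $\arr(z')$ to
    the answer, and lower $V(z')$ to this number if it is smaller\;
  }
  Do the same for the row of $C$, with the roles of $P$ and $Q$ exchanged\;
  \ForEach{portal $z'$ owned by $C$, in lexicographic order}{
    For each portal $z\le z'$ of $C$, set
    $V(z')=\min\big(V(z'),\,V(z)+d(z,z')\big)$\;
  }
}
\Return $V(L_P,L_Q)$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
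The CDTW distance of two time series with at most $n$ vertices each can be
computed exactly in $O(n^2\log^4 n)$ time.
\end{theorem}
\begin{proof}
Every portal of a cell is owned by that cell or by an earlier one. Hence $V(z)$
is final by the time it is used for another portal. By Lemma~\ref{lem:column},
every finite value $V(z)$ is the cost of some path from $(0,0)$ to $z$. So the
output is at least $\cdtw(P,Q)$.

Conversely, let $z=(s,t)$ and $z'=(s',t')$ be consecutive portals on the path of
Theorem~\ref{thm:portals}, and let $C$ be the owner of $z'$. By symmetry, assume
that they lie in a common column. Then $z$ lies in the column of $C$. This is
clear if $s=s'$, and if $s<s'$ then the common column is the leftmost one that
contains $z'$. So either $z\in C$, or $z$ lies strictly below $C$ and has been
inserted before the query for $z'$. In both cases $V(z')\le V(z)+d(z,z')$.
Summing along the path shows that the output is at most $\cdtw(P,Q)$.

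There are $O(n)$ sweeps, each with $O(n)$ sources and queries. By
Theorem~\ref{thm:sweep} they take $O(n^2\log^4 n)$ time in total. By
Observation~\ref{obs:cell}, the remaining work takes constant time per cell.
\end{proof}

\section{On computing isotonic costs}\label{sec:sweep}

In this section we prove Theorem~\ref{thm:sweep}. We first build a table from
which the cost function of any source can be evaluated at any step. We then
treat a fixed group of sources, and finally we allow insertions.

\subsection{A table of slopes}

For a function $g:\R\to\R\cup\{\infty\}$, let
\[
(\Phi_jg)(y)=\inf_{y'\le y}\big(g(y')+\ell_j(y')\big).
\]
The operator $\Phi_j$ preserves the pointwise order and commutes with pointwise
minima.

A \emph{ramp with foot $\alpha$} is a function that equals $\infty$ on
$(-\infty,\alpha)$ and is finite, continuous, convex and non-increasing on
$[\alpha,\infty)$. If $g$ is such a ramp, then $g+\ell_j$ is convex on
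$[\alpha,\infty)$. So $\Phi_jg$ is again a ramp with foot $\alpha$, and
\begin{equation}\label{eq:ramp}
(\Phi_jg)(\alpha)=g(\alpha)+\ell_j(\alpha),\qquad
(\Phi_jg)'=\min(0,\,g'+\ell_j')\quad\text{a.e.\ on }(\alpha,\infty).
\end{equation}
Thus the slope at each point evolves independently of all other points. Define
\[
G_{i,i-1}=0,\qquad G_{i,j}=\min(0,\,G_{i,j-1}+\ell_j')\quad\text{for }j\ge i.
\]
These functions are continuous, non-decreasing, non-positive and piecewise
linear. Induction on $j$, starting from $j=i'-1$, shows that
\begin{equation}\label{eq:age}
G_{i,j}\le G_{i',j}\qquad\text{for }i\le i'\le j+1.
\end{equation}

For a source $\varphi=(i,x,w)$ and a step $j\ge i$, let
$\varphi^j(y)=w+F_{i,j}(x,y)$ for $y\ge x$, and let $\varphi^j(y)=\infty$
otherwise. This function is obtained by applying $\Phi_i,\dots,\Phi_j$ to the
ramp that equals $w$ on $[x,\infty)$. By~\eqref{eq:ramp},
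\begin{equation}\label{eq:source}
\varphi^j(y)=w+\sum_{k=i}^j\ell_k(x)+\int_x^yG_{i,j}\qquad\text{for }y\ge x.
\end{equation}

\begin{lemma}\label{lem:table}
After $O(n^2\log n)$ preprocessing, we can evaluate $\sum_{k=i}^j\ell_k(x)$ and
$\int_x^yG_{i,j}$ for any $i,j,x,y$ in $O(\log n)$ time. The preprocessing also
yields a sorted list $\Lambda$ of $O(n^2)$ numbers that contains the breakpoints
of all functions $G_{i,j}$.
\end{lemma}
\begin{proof}
We store a function $c+\sum_kc_k(y-\mu_k)_+$ in a balanced search tree with keys
$\mu_k$. Each node keeps the sums of $c_k$, $c_k\mu_k$ and $c_k\mu_k^2$ over its
subtree. Values and integrals of the function can then be computed in
$O(\log n)$ time.

Fix $i$, and compute $G_{i,j}$ for increasing $j$. By~\eqref{eq:loss}, adding
$\ell_j'$ inserts at most four terms and does not increase $c$, so $c\le0$
throughout. If the resulting non-decreasing function is positive somewhere, we
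descend the tree to find the last point $\mu$ at which it is zero. We delete all
terms with $\mu_k\ge\mu$, and we insert one term at $\mu$ that cancels the
slope. For each $i$ this makes $O(n)$ insertions, and therefore $O(n)$
deletions. Path copying~\cite{st86} keeps all versions at a cost of $O(\log n)$
per update. The list $\Lambda$ consists of all keys that are ever inserted.

The prefix sums $\ell_1+\dots+\ell_j$ are stored in the same way, through their
derivatives and their values at $0$.
\end{proof}

All ramps used below are given by a constant number of the sums and integrals in
Lemma~\ref{lem:table}. Each of them is quadratic between consecutive points of
$\Lambda$, apart from at most two further breakpoints that we know. Suppose that
the difference of two such ramps is monotone where both are finite. We can then
find the intervals on which it is negative, zero and positive by binary search
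in $\Lambda$, followed by solving a constant number of quadratic equations. We
call this a \emph{comparison}. It takes $O(\log^2 n)$ time.

\subsection{A fixed group of sources}

\begin{lemma}\label{lem:group}
Let a group of $r=O(n)$ sources be given in step $j_0$. We can answer queries
with respect to this group in the steps $j\ge j_0$, in non-decreasing order of
$j$, using $O(r\log^3 n)$ time in total plus $O(\log^2 n)$ time per query.
\end{lemma}
\begin{proof}
Let $E$ be the pointwise minimum of the functions $\varphi^{j_0}$ over the
group. The answer to a query $y$ in step $j$ is
$(\Phi_j\cdots\Phi_{j_0+1}E)(y)$.

\medskip\noindent\emph{Computing $E$.}
We add the sources in order of their first component. We maintain the minimum
$E$ of those added so far as a search tree of half-open intervals, each labeled
with a source that attains the minimum on it. Let $\varphi=(i,x,w)$ be the next
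source. For each earlier source $\psi$, the difference
$\varphi^{j_0}-\psi^{j_0}$ is right-continuous and non-decreasing on
$[x,\infty)$, by~\eqref{eq:age} and~\eqref{eq:source}. (It is $-\infty$ to the
left of the foot of $\psi^{j_0}$.) The same then holds for $\varphi^{j_0}-E$,
which is the maximum of these differences. So $\varphi^{j_0}<E$ holds exactly on
an interval $[x,\beta)$, which may be empty or unbounded.

We find $\beta$ by walking to the right from $x$, with one comparison per
interval. All visited intervals except the first and the last are deleted, and
at most two intervals are created. Altogether this takes $O(r\log^2 n)$ time and
leaves at most $2r$ labeled intervals.

\medskip\noindent\emph{Cutting $E$ into pieces.}
An interval $[\alpha,\beta)$ with label $\varphi=(i,x,w)$ defines a \emph{piece}
$g$. In step $j_0$ this is the ramp with foot $\alpha$ given by
$g^{j_0}(y)=\varphi^{j_0}(\min(y,\beta))$. It equals $E$ on $[\alpha,\beta)$. It
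is at least $E$ everywhere, because $E$ is non-increasing. So $E$ is the minimum
of the pieces, and in step $j$ we need the minimum of the functions
$g^j=\Phi_j\cdots\Phi_{j_0+1}g^{j_0}$. By~\eqref{eq:ramp}, for $y\ge\alpha$,
\[
g^j(y)=\varphi^{j_0}(\alpha)+\sum_{k=j_0+1}^j\ell_k(\alpha)
+\int_\alpha^{\min(y,\beta)}G_{i,j}+\int_{\min(y,\beta)}^yG_{j_0+1,j}.
\]

Order the pieces from left to right, and let $g$ precede $h$. Wherever $h^j$ is
finite, $g^j$ has slope $G_{j_0+1,j}$. By~\eqref{eq:age} this is at least the
slope of $h^j$. So $g^j-h^j$ is non-decreasing there. In particular, we can
compare the two pieces in any step, and the set $\{y\mid h^j(y)<g^j(y)\}$ is
empty or a half-line that is unbounded to the right.

\medskip\noindent\emph{Discarding pieces.}
We keep the pieces in a search tree in this order. Call a piece $g$ with current
neighbors $f$ and $h$ \emph{redundant in step $j$} if $g^j\ge\min(f^j,h^j)$
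everywhere. A missing neighbor counts as $\infty$. Two comparisons decide
whether this holds. Applying $\Phi_{j+1}$ to the inequality shows that it then
also holds in step $j+1$. So a binary search over the steps finds the first step
in which $g$ is redundant, if there is one, in $O(\log^3 n)$ time. We store this
step as the key of $g$ in a priority queue.

Before answering a query in step $j$, we repeat the following as long as some
piece has a key of at most $j$. We delete this piece and recompute the keys of
its two neighbors. A deletion does not change the minimum of the pieces in step
$j$ or in any later step. Each piece is deleted at most once, so all keys and
deletions together take $O(r\log^3 n)$ time.

\medskip\noindent\emph{Answering a query.}
Let $g_1,g_2,\dots$ be the remaining pieces, none of which is redundant in step
$j$. Put $U_k=\{y\mid g_{k+1}^j(y)<g_k^j(y)\}$. If $g_k$ has two neighbors, then
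at some point it is strictly smaller than both. This point lies in $U_{k-1}$ but
not in $U_k$. Both sets are empty or half-lines unbounded to the right, so
$U_k\subseteq U_{k-1}$. For fixed $y$, the sequence $g_1^j(y),g_2^j(y),\dots$
therefore decreases strictly up to some index and does not decrease afterwards.
A binary search finds its minimum with $O(\log n)$ evaluations, each of which
takes $O(\log n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
The preprocessing is that of Lemma~\ref{lem:table}. Within a sweep we use the
logarithmic method~\cite{bs80}. We keep the sources in groups whose sizes are
distinct powers of two. A new source forms a group of size one. Whenever two
groups have the same size, we replace them by their union. For each new group we
build the structure of Lemma~\ref{lem:group} from its sources, with $j_0$ the
current step.

Each source belongs to $O(\log n)$ groups over time, so all groups together take
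$O(n\log^4 n)$ time. A query is put to each of the $O(\log n)$ current groups,
which takes $O(\log^3 n)$ further time.
\end{proof}

\section{Hardness of computing CDTW}

The reduction has two parts. We first show that CDTW can find the subsequence of
one sequence that has the largest inner product with another sequence. For this
we take $P$ to be a tiny perturbation of a regular zigzag. Many alignments are
tied for the regular zigzag, and the perturbation decides between them. We then
reduce Orthogonal Vectors to the subsequence problem.

Let $a_1,\dots,a_n\ge0$ and $q_1,\dots,q_m\ge1$ be integers, with $m\le n$.
Define
\[
\val(a,q)=\max_\pi\sum_{j=1}^mq_j\,a_{\pi(j)},
\]
where $\pi$ ranges over the strictly increasing maps from $\{1,\dots,m\}$ to
$\{1,\dots,n\}$ with $\pi(j)\equiv j\pmod 2$. Choose $\eps>0$ such that
\[
2\eps\,\Big(\max_ia_i\Big)\sum_jq_j\le1\qquad\text{and}\qquad\eps\sum_ia_i^2\le1.
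\]
Put $p_i=1+\eps a_i$, and consider the time series
\[
P=0,\ p_1,\ -p_2,\ p_3,\ \dots,\ (-1)^{n-1}p_n,\ 0,\qquad
Q=0,\ q_1,\ -q_2,\ q_3,\ \dots,\ (-1)^{m-1}q_m,\ 0.
\]

\begin{lemma}\label{lem:embed}
Let $Z=\sum_ip_i^2+\sum_jq_j^2-2\sum_jq_j-2\eps\val(a,q)$. Then
$Z-\eps\le\cdtw(P,Q)\le Z$.
\end{lemma}
\begin{proof}
The zeros of $P$ cut it into $n$ \emph{tents} of alternating sign. Tent $i$ has
height $p_i$ and consists of two \emph{halves} of length $p_i$, which we number
$2i-1$ and $2i$. We use the same terms for $Q$.

For the upper bound, take an optimal map $\pi$. Traverse each tent $i$ outside
its image while $Q$ waits at a zero. This costs $p_i^2$. Tent $\pi(j)$ of $P$
and tent $j$ of $Q$ have the same sign. We traverse them together, except that
the lower one waits at its apex while the higher one completes its tip. This
costs $(p_{\pi(j)}-q_j)^2$. The total is $Z$.

For the lower bound, let $e_i=\eps a_i$. Define $R:[0,L_P]\to\R$ by $R(0)=-1$
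and as follows: on tent $i$ we have $R'=\sgn P$ where $|P|\ge e_i$, and $R'=0$
elsewhere. On each half, the part with $|P|\ge e_i$ has length $1$. So along a
positive tent the point $(P,R)$ moves on straight segments through
\begin{equation}\label{eq:diamond}
(0,-1),\quad(e_i,-1),\quad(p_i,0),\quad(e_i,1),\quad(0,1),
\end{equation}
and along a negative tent it moves through the negatives of these points.

Let $\gamma$ be any path from $(0,0)$ to $(L_P,L_Q)$. Since $|R'|\le1$,
\[
\cost(\gamma)\ge\int_\gamma(P-Q)\,dR+\int_\gamma(Q-P)\sgn(Q)\,dt.
\]
We have $\int P\,dR=\sum_i(p_i^2-e_i^2)$ and $\int|Q|\,dt=\sum_jq_j^2$. As $Q$
vanishes at both ends, $\int_\gamma Q\,dR=-\int_\gamma R\,Q'\,dt$. Together with
$\sum_ie_i^2\le\eps$, this gives
\[
\cost(\gamma)\ge\sum_ip_i^2+\sum_jq_j^2-\eps-I,\qquad\text{where }
I=\int_\gamma\big(P\sgn(Q)-R\,Q'\big)\,dt.
\]
It remains to show that $I\le2\sum_jq_j+2\eps\val(a,q)$.

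On half $k$ of $Q$, the integrand of $I$ is the function $K_k$ of $s$ given by
\[
K_1=P-R,\qquad K_2=P+R,\qquad K_{k+2}=-K_k\quad\text{for all }k\in\mathbb{Z}.
\]
Cut $\gamma$ into $2m$ consecutive subpaths, one for each half of $Q$. Let $s_k$
be the first coordinate of a point that maximizes $K_k$ on the $k$th subpath.
Then $s_1\le\dots\le s_{2m}$, and
\[
I\le\sum_{k=1}^{2m}q_{\lceil k/2\rceil}\,K_k(s_k).
\]
Put $p_0=p_{n+1}=1$. From~\eqref{eq:diamond} we read off that on half $h$ of
$P$,
\begin{equation}\label{eq:halves}
K_{h+2}<0\qquad\text{and}\qquad
K_r\le p_{\lceil r/2\rceil}\quad\text{for }r\in\{h-1,h,h+1\}.
\end{equation}
Indeed, on the first half of a positive tent $i$ we have $K_1\in[1,p_i]$ and
$K_2\in[-1,p_i]$. On its second half we have $K_2\in[1,p_i]$ and
$K_1\in[-1,p_i]$. Negative tents are symmetric, and all $p_i$ are at least $1$.

Let $h_k$ be the first half of $P$ that contains $s_k$. Suppose that
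$k\equiv h_k+2\pmod4$ for some $k$. Then $K_k(s_k)<0$, so by the choice of
$\eps$,
\[
I\le\Big(1+\eps\max_ia_i\Big)\Big(2\sum_jq_j-1\Big)\le2\sum_jq_j,
\]
and we are done.

Otherwise, for each $k$ there is $r_k\in\{h_k-1,h_k,h_k+1\}$ with
$r_k\equiv k\pmod4$. The difference $r_{k+1}-r_k$ is at least $-2$ and congruent
to $1$ modulo $4$, so it is positive. Since $r_1$ is odd and $r_{2m}$ is even,
we get $1\le r_1<\dots<r_{2m}\le2n$. The tents $i_k=\lceil r_k/2\rceil$ satisfy
$i_{2j-1}\le i_{2j}<i_{2j+1}$ and $i_{2j-1}\equiv i_{2j}\equiv j\pmod2$. Let
$\pi(j)$ be whichever of the tents $i_{2j-1}$ and $i_{2j}$ is higher. Then $\pi$
is one of the maps in the definition of $\val(a,q)$. By~\eqref{eq:halves},
\[
I\le2\sum_jq_j\,p_{\pi(j)}\le2\sum_jq_j+2\eps\val(a,q).\qedhere
\]
\end{proof}

For the second part we drop the parity condition and allow zero weights. For
integer sequences $a$ and $b$ with $|b|\le|a|$, let $\score(a,b)$ be the maximum
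of $\sum_jb_ja_{\pi(j)}$ over all strictly increasing maps $\pi$.

\begin{lemma}\label{lem:ov}
Given an instance of Orthogonal Vectors, we can compute in $O(ND)$ time a number
$\theta$ and integer sequences $a$ and $b$ of length $O(ND)$, such that
$\score(a,b)>\theta$ if and only if there is an orthogonal pair. The entries of
$a$ are at least $-1$, those of $b$ are non-negative, and all are bounded by a
polynomial in $ND$.
\end{lemma}
\begin{proof}
Let $W$ and $W'$ be weights that we fix below. For $u,v\in\{0,1\}^D$ define
\begin{align*}
A(u)&=(\,2,\ \ -1,0,\ \ -u[1],0,\ \dots,\ -u[D],0,\ \ 1,0\,),\\
B(v)&=(\,W,\ \ 1,0,\ \ v[1],0,\ \dots,\ v[D],0,\ \ 2\,).
\end{align*}
The block $A(u)$ is one entry longer than $B(v)$. By concatenation, form
\[
A=A(u_1)\cdots A(u_N)\,A(u_1)\cdots A(u_N)\,(2),\qquad
B=B(v_1)\cdots B(v_N)\,(W).
\]
The \emph{markers} of $A$ and of $B$ are the first entries of the blocks and the
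final entry. With $\rho=|A|-|B|\ge N$, let
\[
a=(0,1,\dots,\rho)\;A\;(\rho,\dots,1,0),\qquad
b=(W',\underbrace{0,\dots,0}_{\rho})\;B\;(\underbrace{0,\dots,0}_{\rho},W').
\]

For a strictly increasing map $\pi$, the offsets $\pi(j)-j$ are non-decreasing
and lie in $\{0,\dots,\rho\}$. So $B$ is mapped into $A$. If $o$ and $o'$ are the
first and the last offset, then the two entries $W'$ contribute
$W'(\rho-(o'-o))$. The entries of $B$ other than the markers contribute at most
$\Gamma=2N(D+3)$ in absolute value. Set
\[
W'=2\Gamma+1,\qquad W=W'(\rho+1),\qquad\theta=2W(N+1)+W'(\rho-N).
\]

Call $\pi$ \emph{regular} if it maps the markers of $B$ to consecutive markers
of $A$ and has $o'-o=N$. Regular maps exist, and each has value at least
$\theta-\Gamma$. If some marker of $B$ is not mapped to a marker, the value is
at most $2W(N+1)-W+W'\rho+\Gamma<\theta-\Gamma$. If all markers are mapped to
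markers but $\pi$ is not regular, then $o'-o>N$, and the value is at most
$\theta-W'+\Gamma<\theta-\Gamma$. So every optimal map is regular.

A regular map chooses a shift $k\in\{0,\dots,N\}$ and maps each $B(v_j)$ into
$A(u_{k+j})$, with indices taken cyclically. Within each of these blocks it
skips one non-marker entry, and these choices are independent. Skipping the
first such entry makes the non-marker entries of $B(v_j)$ contribute $0$.
Skipping the last makes them contribute $1-\langle u_{k+j},v_j\rangle$. Any
other choice gives at most $-1$. Therefore
\[
\score(a,b)=\theta+\max_k\big|\{j\mid\langle u_{k+j},v_j\rangle=0\}\big|.
\]
Every pair of vectors is aligned by some shift, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:hard}
Unless the Orthogonal Vectors Hypothesis fails, there is no $\delta>0$ for which
the CDTW distance of two time series with at most $n$ vertices can be computed
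in $O(n^{2-\delta})$ time. This holds even if the vertices are integers of
absolute value $n^{O(1)}$.
\end{theorem}
\begin{proof}
Take $a$ and $b$ from Lemma~\ref{lem:ov}. Adding $1$ to every entry of $a$ makes
it non-negative and increases the score by the known amount $\sum_jb_j$. So we
may assume $a\ge0$.

Let $\hat a$ and $\hat b$ arise from $a$ and $b$ by inserting a zero after every
entry. A parity-preserving map for $\hat a$ and $\hat b$ sends odd positions to
odd positions, and every increasing map on the odd positions extends to such a
map. Put $q_j=1+\lambda\hat b_j$, where $\lambda=1+|\hat b|\max_ia_i$. Then
$\lfloor\val(\hat a,q)/\lambda\rfloor=\score(a,b)$.

Apply Lemma~\ref{lem:embed} to $\hat a$ and $q$, with $1/\eps$ a polynomially
bounded integer. Different values of $\val(\hat a,q)$ give values of $Z$ that
differ by at least $2\eps$. So $\cdtw(P,Q)$ determines $\val(\hat a,q)$, and
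with it the answer to the Orthogonal Vectors instance. Multiplying all vertices
by $1/\eps$ makes them integers and multiplies the distance by $1/\eps^2$. Both
time series have $O(ND)$ vertices. An algorithm with running time
$O(n^{2-\delta})$ would therefore decide Orthogonal Vectors in time
$O((ND)^{2-\delta}+ND)$.
\end{proof}

\end{document}
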